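# All congruences among the Ohtsuki invariants of homology 3-spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Wang proved that the first two Ohtsuki invariants of an integral homology sphere satisfy $\lambda_1\equiv 2\lambda_2 \pmod{24}$. Kirby asked for the general congruences among $\lambda_1,\dots,\lambda_n$. We determine the set of values of $(\lambda_1,\dots,\lambda_n)$ for every $n$. Given the earlier invariants, $\lambda_n$ ranges over exactly one explicit residue class modulo $d_n$, where $(d_n)=6,24,48,96,192,96,192,\dots$.

## 1. Introduction

Throughout, $M$ is an oriented integral homology 3-sphere and $\lambda(M)$ is its Casson invariant. Its Ohtsuki series [O] is
$$\tau(M)=1+\sum_{n\ge1}\lambda_n(M)(q-1)^n .$$

### Known results

Murakami [Mu] and Ohtsuki [O] showed that $\lambda_1=6\lambda$, and Rozansky [R] showed that every $\lambda_n$ is an integer. Lin and Wang [LW] proved $\lambda_1\equiv2\lambda_2\pmod{24}$, which determines $\lambda_2$ modulo 12. They recorded Kirby's question whether there are general congruences among $\lambda_1,\dots,\lambda_n$.

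The best general result I know is Habiro's [Ha2, §12]. He lifted $\tau(M)$ to a unified invariant $J_M$ and showed that $J_M-q^{\lambda_1}$ is divisible by the product of cyclotomic polynomials $\Phi_1^2\Phi_2\Phi_3\Phi_4\Phi_6$. This determines each $\lambda_n$, $n\ge2$, **modulo 12** in terms of its predecessors. The case $n=2$ is the Lin–Wang theorem.

### New results

Put $x=q-1$, $p=q+q^{-1}$ and $y=q-q^{-1}$. Define Laurent polynomials
$$E_2=y^2p\,(p+1)(p-1)^2,\qquad E_3=(q-1)(q^3+1)E_2,$$
$$E_{4+2j}=y^2(p-2)^jE_2,\qquad E_{5+2j}=(q-1)(p^2-2)E_{4+2j}\qquad(j\ge0).$$
Since $p-2=x^2/q$, we have $E_n=d_nx^n+O(x^{n+1})$, where
$$d_2=24,\qquad d_3=48,\qquad d_n=96\ \ (n\ge4\text{ even}),\qquad d_n=192\ \ (n\ge5\text{ odd}).$$
Set $d_1=6$ and $m_1=\lambda_1/6$. Define rational numbers $m_n(M)$, $n\ge 2$, by
$$q^{-\lambda_1(M)}\,\tau(M)=1+\sum_{n\ge2}m_n(M)\,E_n. \tag{1}$$

**Theorem A.** *For every $n\ge1$, the image of $M\mapsto(m_1(M),\dots,m_n(M))$ is exactly $\mathbb Z^n$.*

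Solving the triangular system (1) gives $m_n=(\lambda_n-Q_n(\lambda_1,\dots,\lambda_{n-1}))/d_n$ for explicit rational polynomials $Q_n$. So a tuple $(\lambda_1,\dots,\lambda_n)$ comes from a homology sphere if and only if $\lambda_k\equiv Q_k\pmod{d_k}$ for all $k\le n$. This strengthens Habiro's congruence in every degree $n\ge2$ and shows that no further congruence exists.

Let $\tilde\lambda_k$ be the coefficient of $x^k$ in (1). Then
$$\tilde\lambda_2=24m_2,\qquad \tilde\lambda_3=-24m_2+48m_3,\qquad \tilde\lambda_4=98m_2+24m_3+96m_4,$$
$$\tilde\lambda_5=-172m_2+196m_3-192m_4+192m_5 .$$
Hence the complete list of conditions through degree 5 is
$$\lambda_1\equiv0 \pmod 6,\qquad \lambda_2\equiv\binom{\lambda_1}{2}\pmod{24},\qquad \lambda_2+\lambda_3\equiv\binom{\lambda_1+1}{3}\pmod{48},$$
$$\tilde\lambda_4\equiv\frac{7\tilde\lambda_2+6\tilde\lambda_3}{12}\pmod{96},\qquad \tilde\lambda_5\equiv\frac{11\tilde\lambda_2+\tilde\lambda_3}{12}\pmod{192}.$$
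In particular, the sharp form of the Lin–Wang congruence is $2\lambda_2\equiv\lambda_1^2-\lambda_1\pmod{48}$.

For example, the Poincaré sphere, suitably oriented, has
$$\tau=1-6x+45x^2-464x^3+6224x^4-102816x^5+\cdots,$$
which gives $(m_1,\dots,m_5)=(-1,1,-5,42,-325)$.

The new congruences come from exact identities at $q=-1$ and at $\zeta=e^{2\pi i/8}$. Write
$$\log J_M(e^h)=\sum_{n\ge1} a_n(M)h^n,\qquad \log J_M(-e^h)=\sum_{n\ge1} b_n(M)h^n,\qquad \tilde J_M=q^{-6\lambda(M)}J_M .$$

**Theorem B.**

*(a) Each $b_n$ is a finite type invariant of order at most $3n$, and*
$$b_1=a_1,\qquad b_2=3a_2,\qquad b_3=9a_3 .$$

*(b) The number $\tilde J_M(\zeta)$ is real. More precisely, $\tilde J_M(\zeta)-1\in4\mathbb Z+2\sqrt2\,\mathbb Z$.*

The restriction at $\zeta$ was foreseen by Habiro. His Conjecture 12.24 in [Ha2] predicts that these values span a proper subspace of $\mathbb Q(\zeta)$, and (b) proves this.

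The leg counting in §3 adapts the methods of Le [Le] and Kricker–Spence [KS] to $q=-1$. The value $N=-1$ used there reflects the known correspondence between quantum $\mathfrak{so}(3)$ and $\mathfrak{osp}(1|2)$ [Zh], although no superalgebra is needed in the proof. For sharpness, we prescribe the expansions at $q=1$ and $q=-1$ simultaneously, order by order, over the 2-adic integers.

## 2. Results used from the literature

A link is *algebraically split* if all its linking numbers vanish. It is *admissible* if, in addition, all its framings are $\pm1$. We write $|L|$ for the number of components of $L$.

### 2.1. The unified invariant [Ha2]

Let $(q)_k=(1-q)\cdots(1-q^k)$. The invariant $J_M$ lies in $\varprojlim\mathbb Z[q]/((q)_k)$, so it has a Taylor expansion at every root of unity. Its expansion at $1$ is $\tau(M)$, and its values at roots of unity are the $SU(2)$ Witten–Reshetikhin–Turaev invariants. It is multiplicative under connected sum, and $J_{-M}(q)=J_M(q^{-1})$. By [KM] and [Ha2, §12],
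$$\tilde J_M=1\quad\text{at } q=\pm1,\ e^{\pm2\pi i/3},\ \pm i. \tag{2}$$
For one orientation $\Sigma$ of the Poincaré sphere [Ha2, §14],
$$J_\Sigma=\sum_{l\ge0}q^l\,\frac{(1-q^{l+1})(1-q^{l+2})\cdots(1-q^{2l+1})}{1-q}. \tag{3}$$

Let $v=q^{1/2}$, $\{k\}=v^k-v^{-k}$, $[k]=\{k\}/\{1\}$ and $z_j=v^{2j+1}+v^{-2j-1}$. Let $V_k$ be the $(k+1)$-dimensional irreducible representation of quantum $\mathfrak{sl}_2$. Let $J_L(\cdot,\dots,\cdot)$ be the multilinear colored Jones polynomial, with value $[k+1]$ on the $V_k$-colored unknot. In the representation ring $\mathbb Q(v)[V_1]$, put
$$P'_k=\frac{(V_1-z_0)\cdots(V_1-z_{k-1})}{\{1\}\cdots\{k\}},$$
and form the series $\omega_\pm=\sum_{k\ge0}(\pm1)^kv^{\pm k(k+3)/2}P'_k$. Let $e_j$ denote evaluation at $V_1=z_j$. We use the following facts from [Ha2, §§8–10].

- **(H1)** The $\mathbb Z[v^{\pm1}]$-span of the $P'_k$ is a ring.
- **(H2)** If $L$ is algebraically split and 0-framed, and $k=\max k_i$, then
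$$J_L(P'_{k_1},\dots,P'_{k_\ell})\in\frac{\{k+1\}\cdots\{2k+1\}}{\{1\}}\,\mathbb Z[v^{\pm1}].$$
- **(H3)** $e_j(\omega_\pm)=q^{\pm j(j+1)}$ for $j\ge0$. That is, encircling by $\omega_\pm$ acts on $V_{2j}$ as a full twist.
- **(H4)** If $L$ is admissible with framings $f_i$, and $L^0$ is the same link with zero framings, then $J_{S^3_L}=J_{L^0}(\omega_{-f_1},\dots,\omega_{-f_\ell})$.

### 2.2. The Kauffman polynomial and the Kontsevich integral

Let $D_L(\alpha,s)\in\mathbb Z[\alpha^{\pm1},s^{\pm1}]$ be the Dubrovnik form of the Kauffman polynomial of a framed link. It satisfies $D_\emptyset=1$ and $D_{L_+}-D_{L_-}=s(D_{L_0}-D_{L_\infty})$. A positive curl contributes a factor $\alpha$, and a split unknot contributes $\delta=1+(\alpha-\alpha^{-1})/s$. By [T],
$$J_L(V_2,\dots,V_2)=D_L(q^2,q-q^{-1}). \tag{4}$$

Let $Z=\sum_d Z_d$ be the framed Kontsevich integral, and let $\nu$ be its value on the unknot. Give $\mathfrak{so}_N$ the form $\langle a,b\rangle=\frac12\operatorname{tr}(ab)$, and let $W_N$ be the weight system of its vector representation. By [LM1],
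$$D_L(e^{(N-1)t},e^t-e^{-t})=\sum_d(2t)^d\,W_N(Z_d(L)). \tag{5}$$

We also use these standard properties of $Z$, taken with an even associator [LM2, Le, HM].

- Deleting a component discards the diagrams with a leg on it.
- If $L$ is the closure of an $\ell$-strand string link $\sigma$, then $Z(L)$ is the closure of $Z(\sigma)\Delta^{(\ell)}(\nu)$, where $\Delta^{(\ell)}$ is the cabling map.
- The logarithms of $Z(\sigma)$ and $\nu$ are series of connected Jacobi diagrams. The series $\log\nu$ begins with a two-legged diagram of degree 2.
- If $\sigma$ is algebraically split and 0-framed, then $\log Z(\sigma)$ has no degree 1 part. The coefficient of a tripod on three distinct strands is, up to sign, Milnor's triple linking number.

### 2.3. Finite type invariants

A rational invariant $I$ of homology spheres has *order at most $d$* if $\sum_{K\subset L}(-1)^{|K|}I(M_K)=0$ for every admissible $L\subset M$ with $|L|>d$. Orders add under products of invariants.

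It suffices to test $M=S^3$. Indeed, write $M=S^3_{L_0}$ with $L_0$ admissible, and slide $L$ so that $L_0\cup L$ is admissible. The alternating sum for $L\subset M$ is then a signed sum of those for the links $K\cup L\subset S^3$, $K\subset L_0$.

- **(F1)** The invariants of order at most 9 form a space of dimension at most $1+1+2+3=7$ [GO, §1].
- **(F2)** For every $d$ and $M$ there is $M'$ such that no invariant of order at most $d$ distinguishes $M\#M'$ from $S^3$.

Statement (F2) is the Goussarov–Habiro theorem that homology spheres modulo $Y_k$-equivalence form a group [Go, Ha1], combined with the comparison of filtrations in [GGP].

## 3. The expansions at $q=1$ and $q=-1$

In this section $\varepsilon=\pm1$, and we substitute $q=\varepsilon e^h$ and $v=\sqrt\varepsilon\,e^{h/2}$. Put
$$N_\varepsilon=1+2\varepsilon\in\{3,-1\},\qquad X=\frac{V_2}{[3]}-1,\qquad Y=\frac Xh .$$

### 3.1. A surgery formula using only $V_2$

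Let $\mathcal P=\prod_k\mathbb C[[h]]P'_k$, with the product of the $h$-adic topologies. We have $\{k\}=O(h)$ for even $k$. So by (H2), for an algebraically split 0-framed link $L$, the map $J_L$ extends to a continuous multilinear map $\mathcal P^{|L|}\to\mathbb C[[h]]$.

**Lemma 1.** *In $\mathcal P$ we have $\omega_\pm=\sum_{k\ge0}c_k^\pm Y^k$, where $c^\pm_k\in\mathbb Q[[h]]$, $c_0^\pm=1$, and $c_1^\pm=\pm\varepsilon N_\varepsilon/4+O(h)$.*

*Proof.* From $V_2=V_1^2-1$ we get
$$V_2-[3]=(V_1-z_0)(V_1+z_0)=\{2\}\bigl(\{1\}P'_2+pP'_1\bigr).$$
Here $\{2\}=O(h)$, and $[3]=1+2\varepsilon\cosh h$ is a unit. By (H1), every power of $Y$ therefore lies in $\mathcal P$.

Since $e_j(V_2)=1+2\varepsilon\cosh((2j+1)h)$, we have $e_j(Y)=g(h,j(j+1)h)$, where
$$g(h,w)=\frac{2\varepsilon\bigl(\cosh\sqrt{h^2+4hw}-\cosh h\bigr)}{h\,(1+2\varepsilon\cosh h)}\in w\,\mathbb Q[[h,w]].$$
The coefficient of $w$ in $g$ is the unit $4\varepsilon/N_\varepsilon+O(h)$. Inverting this series in $w$, we can write $e^{\pm w}=\sum_kc_k^\pm g^k$, with $c_0^\pm$ and $c_1^\pm$ as stated.

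The value $e_j(P'_k)$ is zero for $k>j$ and nonzero for $k=j$. So each coordinate on $\mathcal P$ is a finite $\mathbb C((h))$-linear combination of the $e_j$. As $e_j(Y)=O(h)$, the series $\sum c_k^\pm Y^k$ converges in $\mathcal P$. Its image under $e_j$ is $e^{\pm j(j+1)h}$, which equals $q^{\pm j(j+1)}$ because $j(j+1)$ is even. Now apply (H3). ∎

Define
$$\Psi_L(N,t)=\sum_{K\subset L}(-1)^{|L|-|K|}\,\delta^{-|K|}D_K,\qquad\text{with }(\alpha,s)=(e^{(N-1)t},e^t-e^{-t}).$$
Its coefficients as a series in $t$ lie in $\mathbb Q[N^{\pm1}]$. At $(N,t)=(N_\varepsilon,\varepsilon h)$ we have $(\alpha,s)=(q^2,q-q^{-1})$. So (4) gives
$$J_L(X,\dots,X)=\Psi_L(N_\varepsilon,\varepsilon h).$$

For admissible $L$, put $j_L=\sum_{K\subset L}(-1)^{|L|-|K|}J_{S^3_K}(\varepsilon e^h)$. By (H4), this is $J_{L^0}(\omega_{-f_1}-1,\dots,\omega_{-f_\ell}-1)$. Lemma 1 and the cabling rule give
$$j_L=\sum_{k_1,\dots,k_\ell\ge1}\Bigl(\prod_ic_{k_i}^{-f_i}\Bigr)\,h^{-(k_1+\dots+k_\ell)}\,\Psi_{L^{\mathbf k}}(N_\varepsilon,\varepsilon h). \tag{6}$$
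Here $L^{\mathbf k}$ is the 0-framed parallel with $k_i$ copies of the $i$-th component. It is again algebraically split.

### 3.2. Leading terms

Call a trivalent graph *good* if it is connected, has no loops or multiple edges, and is not bipartite. Let $\Gamma$ be good, with $2n$ vertices and $3n$ edges. Take one strand for each edge. For each vertex, take a Borromean pure braid commutator on the three strands incident to it. Let $L_\Gamma$ be the closure of the product of these braids.

This link is algebraically split. Its triple linking numbers are $\pm1$ for triples of edges meeting at a vertex, and $0$ otherwise.

We identify sublinks of $L_\Gamma$ with sets $K$ of edges. A *weighting* for $K$ is a function $\kappa$ from the vertices to $\mathbb Z_{\ge0}$ such that, for each edge $uu'$,
$$\kappa(u)+\kappa(u')=\begin{cases}2&uu'\in K,\\0&uu'\notin K.\end{cases}$$
Since $\Gamma$ is connected and has an odd cycle, the only weighting for the full edge set is $\kappa\equiv1$.

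Let $w_N(\Gamma)$ be the $\mathfrak{so}_N$ weight of $\Gamma$, for some choice of vertex orientations. It is a polynomial in $N$.

**Lemma 2.** *Give all links zero framings.*

1. *If $L$ is algebraically split, then $\Psi_L$ has order at least $4|L|/3$ in $t$.*
2. *If $K\subset L_\Gamma$ has no weighting, then $\Psi_K$ has order greater than $4|K|/3$.*
3. *$\Psi_{L_\Gamma}=\pm(2t)^{4n}(2/N)^{3n}w_N(\Gamma)+O(t^{4n+1})$, with a sign independent of $N$.*

*Proof.* The coefficients are Laurent polynomials in $N$, so we may assume that $N$ is a large integer. Write $L$ as the closure of an $\ell$-strand string link $\sigma$, and set
$$\exp\xi=Z(\sigma)\,\Delta^{(\ell)}(\nu)\,(\nu^{-1})^{\otimes\ell}.$$
By §2.2, $\xi$ is a series of connected diagrams of degree at least 2. By the STU relation, a tripod with two legs on one strand is a multiple of a two-legged diagram. So the degree 2 part of $\xi$ consists of two-legged diagrams and of tripods on distinct strands. Up to sign, the coefficients of these tripods are the triple linking numbers.

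Map diagrams to $U(\mathfrak{so}_N)^{\otimes\ell}$, with a factor $(2t)^d$ in degree $d$. Define a functional on $U(\mathfrak{so}_N)$ by $\phi=\frac1N\operatorname{tr}-\operatorname{aug}$, where $\operatorname{tr}$ is the trace in the vector representation and $\operatorname{aug}$ is the augmentation. The element $\nu$ acts on the vector representation by $\delta/N$. Hence (5) gives
$$\Psi_L=\phi^{\otimes\ell}(\exp\xi).$$
For $a,b\in\mathfrak{so}_N$ we have
$$\phi(1)=\phi(a)=0,\qquad \phi(ab)=\tfrac2N\langle a,b\rangle .$$
So a diagram contributes only if it has at least two legs on every strand.

A connected diagram of degree $d\ge2$ has at most $d+1\le3d/2$ legs, and it has $3d/2$ legs only if it is a tripod. A contributing diagram therefore has degree at least $4\ell/3$. This proves (1).

In degree exactly $4\ell/3$, the contributing diagrams are products of tripods with exactly two legs on each strand. For $K\subset L_\Gamma$, the multiplicities of the tripods in such a product form a weighting for $K$. This proves (2).

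For $K=L_\Gamma$, each of the $2n$ tripods occurs exactly once. Since $\phi(ab)=\phi(ba)$, all $(2n)!$ orderings contribute equally, which cancels the factorial in the exponential. Each strand contracts its two legs and gives a factor $2/N$. The resulting contraction is $\pm w_N(\Gamma)$. This proves (3). ∎

Now give every component of $L_\Gamma$ framing $-1$, and put
$$F_\Gamma=\prod_{K\subset L_\Gamma}\bigl(J_{S^3_K}\bigr)^{(-1)^{3n-|K|}} .$$
By (2), this product has Taylor expansions at $q=\pm1$.

**Proposition 3.** *The invariants $a_n$ and $b_n$ have order at most $3n$. If $\Gamma$ is good with $2n$ vertices, then*
$$\log F_\Gamma(\varepsilon e^h)=\pm(2\varepsilon)^n\,w_{N_\varepsilon}(\Gamma)\,h^n+O(h^{n+1}),$$
*with the same sign for both values of $\varepsilon$.*

*Proof.* By Lemma 2(1), the term indexed by $\mathbf k$ in (6) has order at least $\frac13\sum k_i$. So $j_L$ has order at least $|L|/3$, and only $\mathbf k=(1,\dots,1)$ can contribute in degree $|L|/3$.

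We have $J_{S^3_K}=1+\sum_{\emptyset\ne K'\subset K}j_{K'}$. Expanding the logarithm and using inclusion–exclusion gives
$$\sum_{K\subset L}(-1)^{|L|-|K|}\log J_{S^3_K}=\sum_{r\ge1}\frac{(-1)^{r-1}}r\sum_{\substack{K_1\cup\dots\cup K_r=L\\K_i\ne\emptyset}}j_{K_1}\cdots j_{K_r}. \tag{7}$$
The right side has order at least $|L|/3$. This proves the first assertion.

Take $L=L_\Gamma$, and suppose a term of (7) contributes in degree $n$. Then the $K_i$ are disjoint, and each has a weighting $\kappa_i$ by Lemma 2(2). The sum of the $\kappa_i$ is a weighting for all of $\Gamma$, so it is identically 1. Thus each $\kappa_i$ takes values in $\{0,1\}$. Its values at the two ends of any edge have even sum, so they are equal. By connectedness $\kappa_i\equiv1$, and hence $r=1$.

Only $j_{L_\Gamma}$ remains. By (6) and Lemma 2(3), its term of degree $n$ is
$$\pm\Bigl(\frac{\varepsilon N_\varepsilon}{4h}\Bigr)^{3n}(2\varepsilon h)^{4n}\Bigl(\frac2{N_\varepsilon}\Bigr)^{3n}w_{N_\varepsilon}(\Gamma)=\pm(2\varepsilon h)^nw_{N_\varepsilon}(\Gamma).\qquad∎$$

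### 3.3. Two families of graphs

The Möbius ladder $\mathsf M_k$ is a $2k$-cycle together with its $k$ long diagonals. The graphs $\mathsf M_2$ and $\mathsf M_4$ are good, since they contain a 3-cycle and a 5-cycle respectively.

Let $\mathfrak g=\mathfrak{so}_N$, with $N$ large. Up to an overall sign, $w_N(\mathsf M_k)=\operatorname{tr}_{\mathfrak g\otimes\mathfrak g}(\mathrm{flip}\circ\Omega^k)$, where $\Omega$ is the Casimir tensor. The Casimir element acts on the representation with partition $\mu$ by $C_\mu=\sum_i\mu_i(\mu_i+N-2i)$. So $\Omega$ acts on a summand $\mu$ of $\mathfrak g\otimes\mathfrak g$ by $\frac12C_\mu-(2N-4)$. The summands are as follows.

| $\mu$ | flip | $\Omega$ | dimension |
|---|---|---|---|
| $(2,2)$ | $+$ | $2$ | $N(N+1)(N+2)(N-3)/12$ |
| $(1,1,1,1)$ | $+$ | $-4$ | $\binom N4$ |
| $(2)$ | $+$ | $4-N$ | $(N-1)(N+2)/2$ |
| $\emptyset$ | $+$ | $4-2N$ | $1$ |
| $(1,1)$ | $-$ | $2-N$ | $\binom N2$ |
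| $(2,1,1)$ | $-$ | $0$ | not needed |

Specializing the resulting polynomial in $N$ gives
$$w_3(\mathsf M_k)=5+(-2)^k-3(-1)^k,\qquad w_{-1}(\mathsf M_k)=(-4)^k-5^k+6^k-3^k .$$
Thus $(w_3,w_{-1})$ is $(6,18)$ for $\mathsf M_2$ and $(18,846)$ for $\mathsf M_4$.

Replacing a vertex by a triangle preserves goodness and adds two vertices. By the Jacobi identity, it multiplies $w_N$, up to a sign independent of $N$, by $\frac12C_{(1,1)}=N-2$. Using such replacements, choose graphs with $2n$ vertices: $\Gamma_n$ obtained from $\mathsf M_2$ for $n\ge2$, and $\Gamma'_n$ obtained from $\mathsf M_4$ for $n\ge4$.

Write $\rho_n(F)$ for the pair of coefficients of $h^n$ in $F(e^h)$ and $F(-e^h)$. Proposition 3 gives the following.

**Corollary 4.** *Both $F_{\Gamma_n}$ and $F_{\Gamma'_n}$ are $1+O(h^n)$ at $q=\pm e^h$, and*
$$\rho_n(F_{\Gamma_n})=\pm2^{n+1}(3,\ 3^n),\qquad \rho_n(F_{\Gamma'_n})=\pm2^{n+1}(9,\ 47\cdot3^{n-2}).$$

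Finally, let
$$G_n=\{(a_1(M),\dots,a_n(M)) : M\text{ a homology sphere}\}\subset\mathbb Q^n .$$
The $a_k$ are additive under connected sum and of finite type. So $G_n$ is a subgroup, by (F2). In particular it contains the first $n$ coefficients of each $\log F_\Gamma(e^h)$. Therefore
$$(0,\dots,0,\,3\cdot2^{n+1})\in G_n\qquad(n\ge2). \tag{8}$$

## 4. Proof of Theorem B

### Part (a)

The finite type statement is in Proposition 3. We first check the three identities on $\Sigma$. Modulo $h^4$, the terms of (3) with $l\ge7$ vanish at both points, and the others are:

| $l$ | $q=e^h$ | $q=-e^h$ |
|---|---|---|
| 0 | $1$ | $1$ |
| 1 | $-6h-18h^2-30h^3$ | $2h+6h^2+\frac{34}3h^3$ |
| 2 | $60h^2+450h^3$ | $-8h-60h^2-\frac{790}3h^3$ |
| 3 | $-840h^3$ | $-48h^2-648h^3$ |
| 4 | $0$ | $192h^2+4032h^3$ |
| 5 | $0$ | $1920h^3$ |
| 6 | $0$ | $-7680h^3$ |

The sums are $1-6h+42h^2-420h^3$ and $1-6h+90h^2-2628h^3$. Taking logarithms,
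$$(a_1,a_2,a_3)(\Sigma)=(-6,24,-240),\qquad (b_1,b_2,b_3)(\Sigma)=(-6,72,-2160).$$
So the identities hold for $\Sigma$. Reversing orientation replaces $h$ by $-h$, so they also hold for $-\Sigma$.

The group $G_3$ contains the linearly independent vectors
$$(-6,24,-240),\qquad(6,24,240),\qquad(0,0,48), \tag{9}$$
which come from $\Sigma$, $-\Sigma$ and $F_{\Gamma_3}$. Hence $G_3$ is Zariski dense in $\mathbb Q^3$. The seven invariants
$$1,\quad a_1,\quad a_1^2,\quad a_2,\quad a_1^3,\quad a_1a_2,\quad a_3$$
are therefore linearly independent. By (F1), they span all invariants of order at most 9.

It follows that for $k\le3$, the invariant $b_k-3^{k-1}a_k$ is a polynomial in $a_1,a_2,a_3$. This polynomial is additive on the Zariski dense group $G_3$, so it is a linear form. It vanishes on the first two vectors of (9) by the computation above. It vanishes on the third by Corollary 4, since $\rho_3(F_{\Gamma_3})=\pm(48,\,9\cdot48)$. So it is zero. ∎

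### Part (b)

By [Ka], $M$ is obtained by surgery on a link $L=L_1\cup\dots\cup L_\ell$ with even framings $f_j$. The linking matrix is even and unimodular. Its signature is $8u$, where $u \bmod 2$ is the Rokhlin invariant. Thus $u\equiv\lambda(M)\pmod2$.

The Kirby–Melvin formula [KM] at $q=\zeta$ reads
$$J_M(\zeta)=\beta^{\ell}\,\bigl(e^{-2\pi i\cdot9/32}\bigr)^{8u}\sum_{\mathbf k\in\{1,\dots,7\}^\ell}[k_1]\cdots[k_\ell]\;J_L(V_{k_1-1},\dots,V_{k_\ell-1}), \tag{10}$$
where $\beta=\frac12\sin\frac\pi8$. The phase factor equals $(-i)^u$. We show that the sum is real.

Let $S=\{j:k_j\text{ is even}\}$. By the symmetry principle [KM, 4.20], replacing $k_j$ by $8-k_j$ multiplies $J_L$ by
$$i^{(8-2k_j)f_j}\,(-1)^{\sum_{j'\in S\setminus\{j\}}\operatorname{lk}(L_j,L_{j'})}.$$
The first factor is 1 because $f_j$ is even. The replacement changes neither $S$ nor $[k_j]$.

The linking matrix is invertible modulo 2 and has even diagonal. So if $S\ne\emptyset$, the second factor is $-1$ for some $j$ depending only on $S$. The terms of (10) with this $S$ then sum to zero. Only the colors $V_0,V_2,V_4,V_6$ remain.

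These colors are integer polynomials in $V_2$. By cabling and (4), the sum in (10) is a real linear combination of values $D_{L'}(i,i\sqrt2)$, where each $L'$ is a parallel of a sublink of $L$. Each $L'$ has even framings, so a blackboard-framed diagram of it has an even number $c$ of crossings. The defining relations of $D$ give
$$D_{L'}(-\alpha,-s)=(-1)^cD_{L'}(\alpha,s).$$
At $(\alpha,s)=(i,i\sqrt2)$, changing both signs is complex conjugation. So each of these values is real.

Since $\zeta^{-6\lambda}=i^\lambda$, we conclude that $\tilde J_M(\zeta)\in i^{\lambda-u}\,\mathbb R=\mathbb R$.

For the last assertion, part (a) and $a_1=6\lambda$ give
$$\tilde J_M(e^h)=1+a_2h^2+a_3h^3+O(h^4),\qquad \tilde J_M(-e^h)=1+3a_2h^2+9a_3h^3+O(h^4). \tag{11}$$
Choose $F\in\mathbb Z[q]$ congruent to $\tilde J_M$ modulo $(q)_k$, with $k\ge8$. Then $F$ satisfies (2) and (11), and $F(\zeta)=\tilde J_M(\zeta)$. By (2) and (11),
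$$F-1\in y^2p\,(p+1)\,\mathbb Z[q^{\pm1}]. \tag{12}$$
At $\zeta$ we have $y^2p=-2\sqrt2$. Hence $F(\zeta)-1\in2\sqrt2\,\mathbb Z[\zeta]\cap\mathbb R=4\mathbb Z+2\sqrt2\,\mathbb Z$. ∎

## 5. Proof of Theorem A: the $m_n$ are integers

Fix $n$, and choose $F$ as above with $k\ge\max(8,n+1)$. Then $F\equiv q^{-\lambda_1}\tau(M)\pmod{x^{n+1}}$. By triangularity of (1), it suffices to expand $F-1$ in the $E_j$ with integer coefficients.

Let
$$R_0=\mathbb Z[p,(p-1)^{-1}],\qquad R=\mathbb Z[q^{\pm1},(p-1)^{-1}]=R_0\oplus(q-1)R_0 .$$
Since $p-1=1+(p-2)$, we have $R_0\subset\mathbb Z[[p-2]]$ and $R\subset\mathbb Z[[x]]$. An element of $R$ that vanishes at $q=\pm1$ is divisible by $y$ in $R$.

Put $T=(q-1)(q^3+1)=q^2(p-1)y$. Then $E_3=TE_2$, and $T$ is $y$ times a unit of $R$. Directly from the definitions,
$$E_2(e^h)=24h^2+O(h^4),\qquad E_2(-e^h)=72h^2+O(h^4),$$
$$T(e^h)=2h+O(h^2),\qquad T(-e^h)=6h+O(h^2).$$

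By (12), $F-1=E_2f$ for some $f\in R$. Comparing with (11) shows that
$$f=\frac{a_2}{24}+\frac{a_3}{48}\,T+O(h^2)\qquad\text{at both }q=e^h\text{ and }q=-e^h .$$
Thus $m_2=a_2/24=f(1)$ is an integer, and $f-m_2=Tf_1$ with $f_1\in R$. In the same way $m_3=a_3/48=f_1(1)$ is an integer, and $f_1-m_3\in yR$. Therefore
$$f=m_2+m_3T+y^2g,\qquad g\in R .$$

At $q=\zeta$, the values of $E_2$ and $y^2$ are real and nonzero, and $T(\zeta)=\sqrt2-2$ is real. By Theorem B(b), $g(\zeta)$ is real. Write $g=g_0(p)+(q-1)g_1(p)$ with $g_0,g_1\in R_0$. Taking imaginary parts gives $g_1(\sqrt2)=0$. So $g_1=(p^2-2)g_2$ with $g_2\in R_0$, and
$$F-1=m_2E_2+m_3E_3+g_0E_4+g_2E_5 .$$
Expanding $g_0$ and $g_2$ in $\mathbb Z[[p-2]]$ gives the required expansion. ∎

## 6. Proof of Theorem A: every integer tuple occurs

It suffices to prove
$$(0,\dots,0,d_n)\in G_n\qquad\text{for all }n\ge2. \tag{13}$$
Indeed, $G_n$ is a group, so (13) gives for each $k\in\mathbb Z$ a homology sphere with $\tau=1+kd_nx^n+O(x^{n+1})$. Connected sum with it fixes $m_1,\dots,m_{n-1}$ and adds $k$ to $m_n$. Since $m_1(\pm\Sigma)=\mp1$, induction on $n$ then realizes every element of $\mathbb Z^n$.

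For $n=2,3,4,5$ we have $d_n=3\cdot2^{n+1}$, so (13) is (8). For larger $n$ we must remove a surplus power of 2.

Let $\Lambda=\mathbb Z_2[[x]]$. The points $q=-1,\pm i,\zeta^{\pm1}$ lie in the open 2-adic unit disc about 1. So elements of $\Lambda$ have values and Taylor expansions there. For $\tau(M)$ these agree with the values and expansions of $J_M$, because a polynomial congruent to $J_M$ modulo $(q)_k$ is congruent to $\tau(M)$ modulo $(q)_k\Lambda$. We may thus regard $J_M$ and $F_\Gamma$ as elements of $1+x\Lambda$.

For $r\ge4$, define
$$U_r=\{F\in1+y^rp\,\Lambda\ :\ F(\zeta)=F(\zeta^{-1})\}.$$
This is a closed subgroup of the abelian pro-2 group $1+x\Lambda$, so it is a $\mathbb Z_2$-module. The map $\rho_r:U_r\to\mathbb Z_2^2$ is $\mathbb Z_2$-linear, and it is given by
$$\rho_r(1+y^rpf)=2^{r+1}\bigl(f(1),\,(-1)^{r+1}f(-1)\bigr).$$
Its kernel is $U_{r+1}$.

**Lemma 5.** *For $r\ge4$, the elements $F_{\Gamma_r}$ and $F_{\Gamma'_r}$ lie in $U_r$ and generate $U_r/U_{r+1}$ over $\mathbb Z_2$.*

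*Proof.* Let $F$ be either element. The coefficient of $h$ in $\log F(e^h)$ is zero, so the alternating sum of the Casson invariants of its factors vanishes. Hence $F$ is also the alternating product of the normalized invariants $\tilde J$. By (2) and Theorem B(b), $F(\pm i)=1$ and $F(\zeta)=F(\zeta^{-1})$. By Corollary 4, $F-1$ vanishes to order $r$ at $q=\pm1$. Weierstrass division by the distinguished polynomial $(q^2-1)^r(q^2+1)$ now shows that $F\in U_r$.

Next we bound the image of $\rho_r$. Let $1+y^rpf\in U_r$. Then $f(\zeta^{-1})=(-1)^rf(\zeta)$. By Weierstrass division, write
$$f\equiv\sum_{j=0}^7f_jq^j\pmod{q^8-1},\qquad f_j\in\mathbb Z_2 .$$
Compare coefficients of $\zeta$ in the basis $1,\zeta,\zeta^2,\zeta^3$ of $\mathbb Z_2[\zeta]$. This gives $f_7-f_3=(-1)^r(f_1-f_5)$. Consequently
$$f(1)-f(-1)=2(f_1+f_3+f_5+f_7)\equiv0\pmod4 .$$
So $2^{-r-1}\rho_r(U_r)$ is contained in
$$\{(u,u')\in\mathbb Z_2^2\ :\ u'\equiv(-1)^{r+1}u \pmod 4\},$$
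a sublattice of index 4 in $\mathbb Z_2^2$.

By Corollary 4, our two elements map to $\pm(3,3^r)$ and $\pm(9,47\cdot3^{r-2})$. The determinant of these vectors is $\pm60\cdot3^{r-2}$, which is 4 times a 2-adic unit. They therefore span this entire sublattice. ∎

Now let $n\ge6$. The polynomial $E_n$ is divisible by $y^4p$. For even $n$ it is invariant under $q\mapsto q^{-1}$, and for odd $n$ it vanishes at $\zeta^{\pm1}$. So $1+E_n\in U_4$.

Apply Lemma 5 successively for $r=4,\dots,n$. Since $U_{n+1}\subset1+x^{n+1}\Lambda$, we obtain $s_r,s'_r\in\mathbb Z_2$ with
$$1+E_n\equiv\prod_{r=4}^nF_{\Gamma_r}^{\,s_r}F_{\Gamma'_r}^{\,s'_r}\pmod{x^{n+1}} .$$
Put $q=e^h$ and take logarithms. The rational vector $(0,\dots,0,d_n)$ is then a $\mathbb Z_2$-linear combination of finitely many elements of $G_n$. In a $\mathbb Z$-basis of the lattice spanned by those elements, its coordinates lie in $\mathbb Q\cap\mathbb Z_2$. Hence
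$$(0,\dots,0,c\,d_n)\in G_n\quad\text{for some odd integer }c .$$
Finally, $3\cdot2^{n+1}/d_n$ is a power of 2, so $\gcd(c\,d_n,\,3\cdot2^{n+1})=d_n$. Together with (8), this proves (13) and completes the proof of Theorem A. ∎
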